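\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathrm{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\POm}{\mathrm{P}\Omega}

\begin{document}
\title{Sharp bounds on irredundant bases of finite primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a primitive group of degree $n$ that is not large base. We show that every irredundant base for $G$ has size less than $2\log n+1$, improving the bound $5\log n$ of Kelsey and Roney-Dougal. Unless $G$ is built from a parabolic action of one of finitely many exceptional groups of Lie type, we obtain the bound $\frac92\log_{10}n+1<1.355\log n+1$. This is attained by $\HS.2\wr\g S_r$ for every $r$. We also find the exact maximum size of an irredundant base for $\g{PGL}_d(q)$ acting on $m$-spaces.
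\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $\Omega$ of size $n$. A sequence $(\omega_1,\ldots,\omega_l)$ of points is an \emph{irredundant base} if
$$G>G_{\omega_1}>G_{\omega_1,\omega_2}>\cdots>G_{\omega_1,\ldots,\omega_l}=1,$$
and $\I(G)$ is the greatest length of such a sequence. A primitive group is \emph{large base} if it lies between $\g A_m^r$ and $\g S_m\wr\g S_r$ in product action, with $\g S_m$ acting on $k$-sets. Logarithms are to base $2$ unless a base is shown.

Liebeck \cite{Lie} proved that every other primitive group has some base of size less than $9\log n$. Moscatiello and Roney-Dougal \cite{MR} reduced this to $\lceil\log n\rceil+1$, with the exception of $\g M_{24}$. Gill, Lod\`a and Spiga \cite{GLS} conjectured that $\I(G)$ is also $O(\log n)$ for these groups, and Kelsey and Roney-Dougal \cite{KR} proved that $\I(G)<5\log n$. Stronger results are known for particular classes: groups of Lie type of bounded rank \cite{GL}, non-standard actions of symmetric groups \cite{RW}, and soluble groups \cite{BVR}. To our knowledge the general bound has not been improved; see for example \cite{HR}.

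Call $G$ \emph{exceptional parabolic} if it has socle $T^r$ and lies in $K\wr\g S_r$ in product action, where $r\ge1$, the group $K$ is almost simple and primitive with parabolic point stabilizers, and its socle $T$ is $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a primitive group of degree $n$ that is not large base.
\begin{enumerate}
\item[\rm(i)] $\I(G)<2\log n+1$.
\item[\rm(ii)] If $G$ is not exceptional parabolic, then
$$\I(G)\le\tfrac92\log_{10}n+1.$$
Equality forces $G$ to have socle $\HS^r$ and degree $100^r$, and it holds for $\HS.2\wr\g S_r$ for all $r\ge1$.
\item[\rm(iii)] The inequality in {\rm(ii)} also holds for exceptional parabolic groups, apart from at most finitely many choices of $T$.
\end{enumerate}
\end{theorem}

The coefficient of $\log n$ in (ii) is $c=9/\log100=1.3546\ldots$, and it cannot be lowered at the cost of a larger additive constant. We expect (ii) to hold without its hypothesis, but have not proved this. What remains open is the value of $\I(K)$ for finitely many almost simple groups $K$.

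The height $\g H(G)$, the maximum size $\g B(G)$ of a minimal base, and the relational complexity $\g{RC}(G)$ satisfy $\g B(G)\le\g H(G)\le\I(G)$ and $\g{RC}(G)\le\g H(G)+1$; see \cite{GLS} for definitions and proofs. Moreover, an irredundant base can be computed in polynomial time \cite{Sims}. Hence the corollaries in \cite{KR} improve as follows.

\begin{corollary}
Let $G$ be a primitive group of degree $n$ that is not large base. Then $\g B(G)$, $\g H(G)$ and $\g{RC}(G)-1$ are less than $2\log n+1$, and a base of size less than $2\log n+1$ can be found in polynomial time. If $G$ is not exceptional parabolic, then each of these quantities is at most $\frac92\log_{10}n+1$.
\end{corollary}

As in \cite{KR}, we study stabilizers of subspaces through the algebras that preserve them. The main new idea is to count algebraically independent functions on a dual Grassmannian, rather than dimensions of algebras. Chains of algebraic stabilizers were used for a different estimate in \cite{GL}. For forms in characteristic $2$ we instead follow the intersection of the chosen subspaces, which is a variant of the way their sum is followed in \cite{KR}.

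Section \ref{prelim} contains general lemmas, including an exact formula for product actions. Section \ref{sub} treats classical groups acting on subspaces, and closes the gap in \cite[Theorem 3.1]{KR}. The remaining almost simple groups are considered in Section \ref{AS}, and Theorem \ref{main} is proved in Section \ref{final}.

\section{Preliminary bounds on group statistics}\label{prelim}

We allow unfaithful actions, so $\I(G)$ is the greatest length of a strictly decreasing chain of pointwise stabilizers. Put $\J(G)=\I(G)-1$. When bounding $\I(G)$ we fix a sequence $(\omega_1,\ldots,\omega_l)$ giving a longest chain, and write $G_i=G_{\omega_1,\ldots,\omega_i}$. The \emph{index of step $i$} is $[G_{i-1}:G_i]$.

Let $\pi(x)$ be the number of prime divisors of $x$ with multiplicity, and let $v_\rho(x)$ be the multiplicity of the prime $\rho$. A step of index $x$ \emph{saves} $\pi(x)-1$. Thus, for a faithful action, $l$ equals $i+\pi(|G_i|)$ less the total saved after step $i$. The length $\ell(G)$ of a longest subgroup chain is additive over extensions, and is at most $\pi(|G|)$.

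We call a transitive group of degree $n$ \emph{good} if $\J(G)<c\log n$. A group with $\J(G)\le j$ is good once $n>10^{2j/9}$. The least such $n$ is as follows.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$j$&4&5&6&7&8&9&10&11&12&13\\
$n$&8&13&22&36&60&101&167&279&465&775\\\midrule
$j$&14&15&16&18&19&20&21&22&23&24\\
$n$&1292&2155&3594&10001&16682&27826&46416&77427&129155&215444
\end{tabular}
\end{center}

The next lemma will be used without comment. Part (ii) is \cite[Lemma 2.8]{GLS}, and the rest is clear.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] $\I(G)$ does not increase on passing to a subgroup or to an invariant subset.
\item[\rm(ii)] If $K\trianglelefteq G$ then $\I(G)\le\I(K)+\ell(G/K)$.
\item[\rm(iii)] $l\le i+\ell(G_i)$. In particular, if $G$ is transitive with stabilizer $H$ then $\J(G)\le\ell(H)\le\pi(|H|)$.
\item[\rm(iv)] If $G$ acts linearly on a set of vectors in a $d$-dimensional space, then $\I(G)\le d$.
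\end{enumerate}
\end{lemma}

\begin{lemma}\label{lengths}
\begin{enumerate}
\item[\rm(i)] {\rm\cite{CST}} $\ell(\g S_m)=\lceil3m/2\rceil-b(m)-1$, where $b(m)$ is the number of ones in the binary expansion of $m$.
\item[\rm(ii)] {\rm\cite{ST,SST}} Let $T$ be simple of Lie type in characteristic $2$, with Borel subgroup $B$ and twisted rank $r$. If $T$ is not $\g U_{2r+1}(2)$, then $\ell(T)=\pi(|B|)+r$.
\item[\rm(iii)] The following are upper bounds for $\ell(T)$.
\begin{center}\small
\begin{tabular}{ccccccccccc}
$\g A_6$&$\g A_7$&$\g U_3(3)$&$\g U_3(5)$&$\g M_{22}$&$\g J_2$&$\g U_4(3)$&${}^2F_4(2)'$&$\Omega_7(3)$&$\POm_8^+(3)$&$\g{Co}_2$\\
5&6&7&7&10&10&11&13&18&21&22
\end{tabular}
\end{center}
\end{enumerate}
\end{lemma}

Part (iii) follows by applying $\ell(T)=1+\max\ell(M)$ recursively to the maximal subgroups $M$ in \cite{Atlas}, using (ii) and $\ell(M)\le\pi(|M|)$. Compare \cite{BLS,CST}.

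\begin{lemma}\label{lines}
Let $G\le\GL_d(q)$ be transitive on a set of $1$-spaces, and let $H$ be a point stabilizer in the image of $G$ in $\g{PGL}_d(q)$. Suppose that no non-scalar element of $G$ has an eigenspace of dimension greater than $t$. Then
$$\J(G)\le t+\sum_{\rho\mid q-1}v_\rho(|H|).$$
\end{lemma}
\begin{proof}
Suppose that step $i\ge2$ has index coprime to $q-1$. Let $\Sigma=\omega_1+\cdots+\omega_{i-1}$, and let $K$ be the kernel of $G_{i-1}$ on $\Sigma$. The group $G_{i-1}/K$ is diagonalizable over $\F_q$, so $G_{i-1}=KG_i$ and $K$ moves $\omega_i$. Hence $\omega_i\not\le\Sigma$ and $\dim\Sigma\le t$, so there are at most $t$ such steps. The indices of the other steps after the first have product dividing $|H|$.
\end{proof}

\begin{lemma}\label{product}
Let $K$ be primitive and non-regular on $\Delta$, and let $K\wr\g S_r$ act on $\Delta^r$. Then $\J(K\wr\g S_r)=r\J(K)$.
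\end{lemma}
\begin{proof}
Put $j=\J(K)$. By \cite[Lemma 2.6]{GLS} we have $\J(K^r)=rj$, which gives the lower bound.

Now let $G=K\wr\g S_r$. For each coordinate, the first $i$ base points give a tuple in $\Delta^i$. Call two coordinates equivalent if their tuples lie in the same $K$-orbit. For a class $C$, let $K_C$ be the stabilizer in $K$ of one of its tuples. Then $G_i\cong\prod_CK_C\wr\g{Sym}(C)$, so each step splits a class or shrinks some $K_C$.

Give $C$ the weight $\I(K_C)+(|C|-1)j$. When $i=1$ there is one class, of weight $rj$. It suffices to show that each later step lowers the total weight. If $C$ does not split, then its weight does not rise, and it falls if $K_C$ shrinks.

Suppose that $C$ splits into $C_1,\ldots,C_u$ with $u\ge2$. We need
$$\I(K_{C_1})+\cdots+\I(K_{C_u})<\I(K_C)+(u-1)j.$$
This is clear if $\I(K_C)<j$. Otherwise $K_C$ is a point stabilizer, and so fixes only one point of $\Delta$. The new entries of the $u$ classes lie in distinct $K_C$-orbits, so some $K_{C_a}$ is smaller than $K_C$. Then $\I(K_{C_a})<j$, as required.
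\end{proof}

\section{Classical groups acting on subspaces}\label{sub}

Throughout, $q=p^f$ with $p$ prime, and $V$ is the natural module, of dimension $d$. We write $\overline V$ for its extension to $\overline\F_p$. Put $\delta=0$ if $q=2$, and $\delta=1$ otherwise.

\subsection{Bounds in terms of dimensions}

\begin{theorem}\label{PGL}
Let $\g{PGL}_d(q)$ act on the $m$-spaces of $V$, where $0<m<d$. Then
$$\I(\g{PGL}_d(q))=\begin{cases}md-m^2+1&\text{if }q=2,\\(m+1)d-m^2&\text{if }q>2.\end{cases}$$
\end{theorem}

These values are shown to be lower bounds in \cite[Theorem 3.1]{KR}, where the upper bound obtained is $(m+1)d-2m+1$. We prove the matching upper bound in a more general form, using the following observation.

\begin{lemma}\label{free}
Let an algebraic group act on an irreducible variety $Y$ of dimension $D+1$, and let $f_1,\ldots,f_l$ be regular functions on $Y$. Call $i$ \emph{free} if $f_i$ is transcendental over $\overline\F_p(f_1,\ldots,f_{i-1})$. Then at most $D+1$ indices are free. If $i$ is not free, then every closed connected subgroup that fixes $f_1,\ldots,f_{i-1}$ also fixes $f_i$.
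\end{lemma}
\begin{proof}
The function field of $Y$ has transcendence degree $D+1$. If $i$ is not free, then such a subgroup permutes the roots of the minimal polynomial of $f_i$. So the stabilizer of $f_i$ in it is closed and of finite index.
\end{proof}

\begin{proposition}\label{typeA}
Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(a)] $G=\GL_d(q)$, and $\Omega$ is an orbit of subspaces, of flags $U_1<U_2$, or of decompositions $V=U_1\oplus U_2$.
\item[\rm(b)] $G=\g{GU}_d(q)$, and $\Omega$ is an orbit of totally isotropic or non-degenerate subspaces $U$, each identified with the pair $(U,U^\perp)$.
\end{enumerate}
Let $D$ be the dimension of the $\GL(\overline V)$-orbit containing $\Omega$. Then $\J(G)\le D+\delta(d-1)$.
\end{proposition}
\begin{proof}
Write $G=\GL(\overline V)^\sigma$ for a Frobenius map $\sigma$, and regard $\omega\in\Omega$ as a tuple $(U_a)$ of one or two subspaces. Let $Z$ be the variety of tuples $(z_a)$ of subspaces of $\overline V^*$ with $\dim z_a=\dim U_a$, required to be nested when the $U_a$ are nested. Then $Z$ is irreducible of dimension $D$. Let $Y$ be the cone over $Z$ in its Pl\"ucker--Segre embedding.

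Choose a basis of each $U_a$. The product over $a$ of the determinants of the pairings $U_a\times z_a\to\overline\F_p$ is a linear function $f_\omega$ on $Y$. Its zero set is a union of irreducible hypersurfaces, one for each distinct $U_a$ and determining it. So a connected group that fixes $f_\omega$ also fixes $\omega$.

An element $g$ fixing $\omega$ multiplies $f_\omega$ by $\prod_a\det(g|U_a)$. In case (b) we twist the action on $Y$ by a character, so that this multiplier is divided by $\det g$. In both cases the resulting multiplier $\chi_\omega$ satisfies $\chi_\omega(g^\sigma)=\chi_\omega(g)^q$.

Let $A_i$ be the algebra of endomorphisms of $\overline V$ that preserve all the subspaces in $\omega_1,\ldots,\omega_i$. We apply Lemma \ref{free} to the functions $f_{\omega_i}$. Suppose that $i$ is not free, so $i\ge2$. Let $K$ be the identity component of the common kernel of $\chi_{\omega_1},\ldots,\chi_{\omega_{i-1}}$ on $A_{i-1}^\times$. Then $K\subseteq A_i$.

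Now $K$ contains the unipotent radical and the derived group of $A_{i-1}^\times$. Hence $A_i$ contains the radical of $A_{i-1}$, and modulo this radical it contains every non-commutative simple factor. Let $x_1,\ldots,x_s\colon A_{i-1}\to\overline\F_p$ be the projections onto the other simple factors. A unital subalgebra of $\overline\F_p^{\,s}$ is defined by equalities of coordinates. Therefore $A_i$ is cut out of $A_{i-1}$ by equations $x_a=x_b$.

It follows that the maximum number of mutually orthogonal non-zero idempotents is smaller in $A_i$ than in $A_{i-1}$. This number lies between $1$ and $d$, and never increases along the chain. So at most $d-1$ indices are not free, and $l\le D+d$.

Finally let $q=2$. For each equation $x_a=x_b$, the character $\psi=x_a/x_b$ is trivial on $K$. So some positive power of $\psi$ is a product of powers of the $\chi_{\omega_j}$. The character group of $A_{i-1}^\times$ is torsion-free, whence $\psi(g^\sigma)=\psi(g)^2$. Thus $\psi$ is trivial on $G_{i-1}$. This gives $G_{i-1}\subseteq A_i$, a contradiction. So every index is free, and $l\le D+1$.
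\end{proof}

Taking $D=m(d-m)$ completes the proof of Theorem \ref{PGL}.

For the rest of this subsection $V$ is symplectic or orthogonal. The variety of totally singular $k$-spaces has dimension
\begin{equation}\label{D}
D=k(d-k)-\tfrac12k(k\mp1),
\end{equation}
with the upper sign in the symplectic case, where ``singular'' means isotropic. Proposition \ref{typeA} will be enough for most $q$, but the smallest fields need three further lemmas.

\begin{lemma}\label{three}
Let $q=3$, and let $G$ be a group of isometries that is transitive on a set of totally singular $k$-spaces, all in one family if $V$ is orthogonal and $d=2k$. Then $\J(G)\le D+u-1$, where $u=d/2$ if $V$ is symplectic and $u=d$ if $V$ is orthogonal.
\end{lemma}
\begin{proof}
Let $Y$ be the cone over the irreducible variety of totally singular $k$-spaces of $\overline V$ that contains spaces pairing non-degenerately with members of $\Omega$. Let $f_\omega$ be the determinant of the pairing with $\omega$. It is a highest weight vector, and in the connected isometry group the line $\langle f_\omega\rangle$ has the same stabilizer as $\omega$. This stabilizer acts on the line by $\chi_\omega(g)=\det(g|\omega)$.

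Let $H_i$ be the stabilizer of $\omega_1,\ldots,\omega_i$ in the isometry group of $\overline V$. Its $2$-rank lies between $1$ and $u$. By Lemma \ref{free}, it suffices to show that the $2$-rank falls at each index $i$ that is not free. Suppose that it does not.

The algebra $A_i$ preserving $\omega_j$ and $\omega_j^\perp$ for $j\le i$ is closed under taking adjoints, and $H_i=\{g\in A_i:gg^*=1\}$. Since $p$ is odd, solutions of $gg^*=1$ lift modulo nilpotent $*$-invariant ideals. So, if $R$ is the unipotent radical of $H_{i-1}$, then $H_{i-1}/R$ is a product of groups $\GL_a$, $\Sp_a$ and $\g O_a$. There is one for each $*$-simple factor of $A_{i-1}$ modulo its radical.

Define $K\le H_{i-1}$ as in the previous proof. Then $K\le H_i$, and $K$ contains $R$ and the identity component of the derived group. By assumption, $H_i/R$ also contains an elementary abelian $2$-subgroup of maximal rank in each factor. In particular, the image of $A_i$ contains the identity of each $*$-simple factor, so we may treat the factors separately.

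It follows at once that $H_i/R$ contains every factor $\Sp_a$ and $\g O_a$. In a factor $\GL_a$ with $a\ge2$, it contains all matrices of determinant $\pm1$. For these matrices the natural module and its dual are irreducible and non-isomorphic, so they generate the whole $*$-simple factor. Hence $H_i/R$ contains $\GL_a$.

Thus $H_i/R$ arises from $H_{i-1}/R$ by replacing some factors $\GL_1$ by $\{\pm1\}$. If $x$ is the coordinate on such a factor, then $x^2$ is trivial on $K$, so a power of $x$ is a product of powers of the $\chi_{\omega_j}$. The Frobenius map therefore preserves this factor and cubes $x$. So $x$ takes only the values $\pm1$ on $G_{i-1}$, and $G_{i-1}\le H_i$, a contradiction.
\end{proof}

\begin{lemma}\label{threelines}
Let $q=3$, let $V$ be orthogonal with $d\ge3$, and let $G$ be a group of similarities acting on a set of $1$-spaces. Then $\J(G)\le2d-3$.
\end{lemma}
\begin{proof}
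We may assume that $-1\in G$. On $\Sigma_i=\omega_1+\cdots+\omega_i$ the group $G_i$ induces a diagonalizable group, of order $2^{\gamma_i}$ say, with $\gamma_i\ge\gamma_1=1$. If $\Sigma_i=\Sigma_{i-1}$ then $\gamma_i<\gamma_{i-1}$, and otherwise $\gamma_i\le\gamma_{i-1}+1$. So $l\le2\dim\Sigma_l-1$, and we may assume that $\Sigma_l=V$.

It is enough to show that $\gamma_i\le\gamma_{i-1}$ when $\Sigma_{i-1}\ne\Sigma_i=V$. A non-identity similarity that is trivial on the hyperplane $\Sigma_{i-1}$ is the reflection in $\Sigma_{i-1}^\perp$. It can fix $\omega_i$ only if $\omega_i=\Sigma_{i-1}^\perp$. But then $G_{i-1}$ fixes $\omega_i$, a contradiction.
\end{proof}

\begin{lemma}\label{even}
Let $q$ be even, and let $G=\Sp_d(q)$ or $\g O_d^\pm(q)$ act on totally singular $k$-spaces. Let $L$ be the isometry group of $\omega^\perp/\omega$ for $\omega\in\Omega$. If $V$ is orthogonal and $d=2k$ then $\J(G)\le f(D+k)$. Otherwise $\J(G)\le fD+\ell(L)$.
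\end{lemma}
\begin{proof}
Let $K_i=\omega_1\cap\cdots\cap\omega_i$ and $S_i=K_i^\perp/K_i$. Let $\Gamma_i$ be the stabilizer of $\omega_1/K_i,\ldots,\omega_i/K_i$ in the isometry group of $S_i$. Then $\Gamma_1=L$, and $G_i$ is the full preimage of $\Gamma_i$ in the stabilizer of $K_i$. So if $K_i=K_{i-1}$ then $\ell(\Gamma_i)<\ell(\Gamma_{i-1})$.

Suppose instead that $K=K_{i-1}/K_i$ has dimension $\beta>0$. Put $U=\omega_i/K_i$, $e=d-2k$ and $\kappa=k-\dim K_{i-1}$. Inside $S_i$ we have $U\cap K=0$, $\dim U=\kappa+\beta$ and $\dim K^\perp/K=e+2\kappa$. The group $\Gamma_i$ preserves $K$, and induces a subgroup of $\Gamma_{i-1}$ on $K^\perp/K$. Let $Q$ be the subgroup of $\Gamma_i$ that is trivial on both $K$ and $K^\perp/K$. Then
$$\ell(\Gamma_i)\le\ell(\Gamma_{i-1})+\ell(\GL_\beta(q))+\log|Q|.$$

We claim that $|Q|\le q^{\beta(\kappa+e')}$, where $e'=e-1$ if $V$ is orthogonal and $e>0$, and $e'=e$ otherwise. Let $\gamma=\dim(K\cap U^\perp)$, so that $\dim(U\cap K^\perp)=\kappa+\gamma$. For $g\in Q$, the map $K^\perp/K\to K$ induced by $g-1$ vanishes on $U\cap K^\perp$, since $U\cap K=0$. The elements for which this map is zero correspond to symmetric forms on the $\gamma$-dimensional space $S_i/(K^\perp+U)$, and these forms are alternating if $V$ is orthogonal. Hence
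$$\log_q|Q|\le\beta(e+\kappa-\gamma)+\tfrac12\gamma(\gamma\pm1),$$
with the plus sign in the symplectic case. As $\gamma\le\beta$, the claim follows unless $V$ is orthogonal and $\gamma=0$. In that case $S_i=U+K^\perp$, so $g$ is determined by the map $U/(U\cap K^\perp)\to U\cap K^\perp$ induced by $g-1$. Thus $|Q|\le q^{\beta\kappa}$, proving the claim.

Since $\pi(q-1)\le f-1$, Lemma \ref{lengths}(ii) gives $\ell(\GL_\beta(q))+1\le f\beta(\beta+1)/2$. Therefore
$$1+\ell(\Gamma_i)-\ell(\Gamma_{i-1})\le f\sum_{j=\kappa+1}^{\kappa+\beta}(j+e').$$
The ranges of $j$ for different $i$ are disjoint subsets of $\{1,\ldots,k\}$. Summing over all $i\ge2$ gives $l-1\le\ell(L)+f(ke'+k(k+1)/2)$, and the result follows from \eqref{D}.
\end{proof}

\subsection{Bounds in terms of $|\Omega|$}

\begin{definition}
Let $G$ be primitive, with simple classical socle $T$ that is not an alternating group. Take $d\ge3$, $4$ or $7$ if $T$ is unitary, symplectic or orthogonal respectively. We call $G$ a \emph{subspace group} if one of the following holds.
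\begin{enumerate}
\item[(a)] $T$ is linear, and $\Omega$ consists of subspaces, or of nested or complementary pairs of subspaces of dimensions $m<d/2$ and $d-m$.
\item[(b)] $T$ is not linear, $G\le\g{P\Gamma L}(V)$, and $\Omega$ consists of totally singular subspaces, non-degenerate subspaces, or non-singular $1$-spaces.
\item[(c)] $T=\Sp_d(q)$ with $q$ even, and $\Omega$ consists of quadratic forms.
\end{enumerate}
\end{definition}

\begin{proposition}\label{subspace}
Every subspace group is good.
\end{proposition}
\begin{proof}
The degrees $n$ come from the order formulae in \cite{KL}. Note that $c\log q$ exceeds $1.354$, $2.147$, $2.709$ and $3.145$ for $q=2,3,4,5$.

\emph{Linear and unitary groups.} Let $D$ be as in Proposition \ref{typeA}. Field automorphisms add at most $\pi(f)$ to the bound there. We must add one more if $T$ is unitary or $G$ contains a duality, and in those cases $D\ge d$. In all cases $D\ge d-1$. So $\J(G)\le2D+\pi(f)$ if $q>2$. If $q=2$ then $\J(G)\le D+1$, and $\J(G)\le D$ when $D<3$. These bounds suffice when $n>q^D$.

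The only other case is that of non-degenerate subspaces. Here $n\ge\frac58q^D$ and $D\ge2d-2$, with $D\ge6$ if $q=2$. For $q>2$ we get $\J(G)\le\frac32D+\pi(f)+1$, and again $G$ is good.

\emph{Quadratic forms.} As in \cite[Section 6]{GLS}, the forms are vectors in a $(d+1)$-dimensional module, so $\J(G)\le d+\pi(f)$. This suffices because $n\ge q^{d/2}(q^{d/2}-1)/2$, with $d\ge6$ if $q=2$.

From now on $T$ is symplectic or orthogonal, and $\Omega$ consists of $k$-spaces with $k\le d/2$. Theorem \ref{PGL} gives
\begin{equation}\label{crude}
\J(G)\le k(d-k)+\delta(d-1)+\pi(f).
\end{equation}

\emph{Non-degenerate and non-singular subspaces.} Put $E=k(d-k)$. In the symplectic case $n>q^E$, and \eqref{crude} suffices. In the orthogonal case with $k\ge2$ we have $n>q^E/4$, $E\ge10$ and $d-1\le0.6E$, so again \eqref{crude} suffices. If $k=1$ then $n>0.48q^{d-1}$, and we use Lemma \ref{threelines} for $q=3$ and \eqref{crude} otherwise.

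\emph{Totally singular subspaces.} Here $n>q^D$, with $D$ as in \eqref{D}. Call the action \emph{spinorial} if $T$ is orthogonal and $d=2k$. By triality we may assume that $k\ge5$ in this case.

Let $q=3$. If $T$ is orthogonal and $k=1$, then $n>1.4\cdot3^D$ and Lemma \ref{threelines} gives $\J(G)\le2D+1$, which suffices. Otherwise apply Lemma \ref{three}, adding one for similarities when $d$ is even. This gives $\J(G)\le2D$.

Let $q=2$ and $d=2k+2s$, and suppose that the action is not spinorial. By \eqref{crude} and Lemmas \ref{lengths}(ii) and \ref{even},
$$\J(G)-D\le\begin{cases}\min\{k(k-1)/2,\ s^2+s\}&\text{if $T$ is symplectic,}\\
\min\{k(k+1)/2,\ s^2+1\}&\text{if $T$ is orthogonal.}\end{cases}$$
The first entry is at most $D/3$ when $2s\ge k-2$ or $2s\ge k+2$ respectively. Otherwise the second entry is at most $D/3$. So $\J(G)\le4D/3<c\log n$.

Let $q\ge4$, and suppose that the action is not spinorial. From \eqref{D} we find that $k(d-k)+d\le8D/3$ if $d$ is even, and $k(d-k)+d-1\le3D$ if $d$ is odd. In the second case $q\ge5$, so \eqref{crude} suffices.

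There remain the spinorial actions with $q\ne3$, where $D=k(k-1)/2$ and $n=\prod_{i=1}^{k-1}(q^i+1)$. If $q=2$, or if $q=4$ and $k\ge7$, then Lemma \ref{even} gives $\J(G)\le fk(k+1)/2+\pi(f)$. This suffices: the tightest cases are $15<c\log2295$ and $57<c\log(1.35\cdot4^{21})$. If $q\ge5$ then \eqref{crude} suffices, unless $(q,k)=(5,5)$.

In the three cases left, view $\Omega$ as a set of $1$-spaces in the half-spin module, of dimension $2^{k-1}$. For $(q,k)=(5,5)$, Theorem \ref{PGL} gives $\J(G)\le30$. For $q=4$ and $k=5,6$, Lemma \ref{lines} gives $\J(G)\le2^{k-1}+v_3(|\GL_k(4)|)$, which is $22$ and $40$ respectively. Each of these is less than $cD\log q$.
\end{proof}

\section{Almost simple groups}\label{AS}

In this section $G$ is almost simple and primitive, with socle $T$ and point stabilizer $H$. We prove the following.

\begin{theorem}\label{ASthm}
Suppose that $G$ is not large base. If $G$ is exceptional parabolic, then $\J(G)<2\log n$. Otherwise either $G$ is good, or $T=\HS$, $n=100$ and $\J(G)\le9=c\log n$.
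\end{theorem}

By Lemma \ref{basic}(iii), $G$ is good whenever
\begin{equation}\label{test}
\pi(|H|)<c\log n.
\end{equation}
For each class of groups we compare orders along the published lists of maximal subgroups, and treat the cases in which \eqref{test} can fail.

\subsection{Alternating socle}

\begin{proposition}\label{alt}
If $T=\g A_m$ and $G$ is not large base, then $G$ is good.
\end{proposition}
\begin{proof}
Suppose first that $m\le7$, or that $m\le18$ and $H$ is primitive on $m$ points. By the lists of primitive groups of small degree, \eqref{test} holds unless $G\le\g{P\Gamma L}_2(9)$ with $n=10$, or $G=\GL_4(2)$ with $n=15$. In both cases $\J(G)\le3$.

Otherwise $G\le\g S_m$, so $\J(G)\le3m/2-3$ by Lemma \ref{lengths}(i), and $G$ is good if $n>10^{(m-2)/3}$. If $H$ is primitive and $m\ge19$, this follows from Bochert's bound $2n\ge\lfloor(m+1)/2\rfloor!$ \cite{Boc}.

So let $\Omega$ consist of partitions into $b$ parts of size $a$, with $m=ab\ge8$. Then
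$$n=\prod_{j=2}^b\binom{ja-1}{a-1}\ge\big(3\cdot5\cdots(2b-1)\big)^{a-1},$$
which exceeds $10^{(m-2)/3}$ if $b\ge3$. If $b=2$, the partitions are vectors in $\F_2^m/\langle(1,\ldots,1)\rangle$, so $\J(G)\le m-2$. This suffices, as $n=35$ for $m=8$, and $n$ at least triples when $m$ increases by $2$.
\end{proof}

\subsection{Sporadic socle}

The suborbits and graphs used below are described in \cite{Atlas,BvM}, and the Fischer groups in \cite{Asc}. We begin with the extremal example.

\begin{lemma}\label{HS}
The group $G=\HS.2$ of degree $100$ has $\I(G)=10$.
\end{lemma}
\begin{proof}
The Higman--Sims graph has no triangles. Let $x,y$ be non-adjacent vertices. Then $G_{x,y}=N.\g S_6$ with $N\cong2^4$, and its other orbits have lengths $6,16,16,60$. The orbit of length $6$ consists of the common neighbours of $x$ and $y$, and the kernel on it is $N$. The group $N$ is regular on each orbit of length $16$. Each of the last $60$ vertices is adjacent to two common neighbours, and the four vertices attached to a given pair form an $N$-orbit.

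Fixing $x$, $y$ and five common neighbours takes seven steps and leaves $N$. View the neighbours of $x$ as the points of $S(3,6,22)$, and its non-neighbours as the hexads. Two points off the hexad $y$ lie in three hexads that meet $y$. Any two of these three have stabilizers in $N$ of order $4$ that meet in a group of order $2$. This gives three more steps, so $\I(G)\ge10$.

For the upper bound, let $K_j=N.\g S_j$ be the stabilizer of $x$, $y$ and $6-j$ common neighbours. We show by induction that $\I(K_j)\le j+2$ for $1\le j\le5$. This is clear for $K_1=N$. Let $j\ge2$, and let $z$ be the next vertex fixed.

If $z$ is a common neighbour, we reach $K_{j-1}$. If $z$ lies in an orbit of length $16$, we reach $\g S_j$, and $\ell(\g S_j)\le j$. Otherwise $z$ is attached to a pair $\{a,b\}$, whose $\g S_j$-orbit has length $t$ say, and we reach a group of order $4\cdot j!/t$. Now $\pi(4\cdot j!/t)\le j+1$ unless $j=4$ and $t=1$. In that case the group reached is the stabilizer of $a$, $b$ and their common neighbours $x,y,z$. It is therefore conjugate to $K_3$, which completes the induction.

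Finally, two of $\omega_1,\omega_2,\omega_3$ are non-adjacent. So $G_3$ is conjugate to $K_5$, or has order $720$ or $192$. In each case at most seven steps remain.
\end{proof}

\begin{lemma}\label{McL}
If $G=\g{McL}.2$ and $n=275$, then $\I(G)\le10$. Hence $\J(\g{Co}_3)\le10$ in degree $276$.
\end{lemma}
\begin{proof}
In the McLaughlin graph, a vertex stabilizer has rank $3$ on both the neighbours and the non-neighbours. So $|G_3|$ is $1944$ if $\omega_1,\omega_2,\omega_3$ form a triangle, $384$ if they span no edge, and $720$ otherwise. In the last case $l\le3+\pi(720)=10$.

A triangle has just two common neighbours. So in the first case, for $i=4$ or $5$ the vertex $\omega_i$ lies in a triple of the last kind with two earlier vertices. Then $|G_i|$ divides $\gcd(1944,720)=72$, and $l\le5+5$.

In the second case, if $\omega_4$ is adjacent to an earlier vertex then $|G_4|$ divides $48$, and $l\le9$. Otherwise $\omega_3$ and $\omega_4$ lie in the orbit of length $105$ of $G_2=\g L_3(4).2$, which is the set of flags of $\g{PG}(2,4)$. Now $G_3$ contains a Sylow $2$-subgroup of $\g L_3(4)$, whose orbits on flags have lengths $1,4,4,16,16,64$. So step $4$ saves at least $1$, and $l\le3+\pi(384)-1=10$.
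\end{proof}

\begin{lemma}\label{SuzCo}
We have $\J(\g{Suz}.2)\le14$ in degree $1782$, and $\J(\g{Co}_2)\le15$ in degree $2300$.
\end{lemma}
\begin{proof}
For $\g{Suz}.2$ the subdegrees are $416$ and $1365$. In the first case $G_2=\g J_2.2$, and $\J(G)\le12$. In the second $|G_2|=2^{13}3^25$, so we must save $3$ after step $2$.

The $1365$ points form a generalized hexagon of order $(4,4)$. If $\omega_3$ is not a point of it collinear with $\omega_2$, then step $3$ has index divisible by $2^5$. Otherwise it has index $20$ and saves $2$. Then $G_3$ has as a normal subgroup the unipotent radical $R$, of order $2^{10}$, of the stabilizer of a line. The non-trivial $R$-orbits have lengths divisible by $4$, so the first point moved by $R$ saves at least $1$.

For $\g{Co}_2$ the subdegrees are $1408$ and $891$. In the first case $G_2=\g U_4(3).2^2$, whose order has $2$-part $2^9$, and $\J(G)\le14$. In the second $|G_2|=2^{16}3^2\cdot5\cdot7$, so we must save $6$.

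The $891$ points form the dual polar space of $\g U_6(2)$. Step $3$ has index $42$ or $336$, or index divisible by $2^7$, and in the last case we are done. After index $42$, step $4$ has index $40$ or index divisible by $2^6$, and in the last case we are again done.

In the two remaining cases we have saved $5$. The current group has order $2^{12}\cdot15$ or $2^{12}\cdot3$, and preserves a quad of $27$ points. It induces on the quad the subgroup $W(A_4)$ or $W(A_3)$ of $W(E_6)$, with kernel $2^{1+8}$. This kernel has orbits of length $32$ on the points off the quad, and a point in the suborbit of length $1408$ gives index divisible by $8$. So a step outside the quad saves at least $1$. On the quad, the non-trivial orbits of $W(A_3)$ have length $4$ or $6$. Those of $W(A_4)$ have length $10$, or have length $5$ and stabilizer $W(A_3)$. In every case we save at least $1$ more.
\end{proof}

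\begin{lemma}\label{Fischer}
Let $G$ be $\g{Fi}_{22}.2$, $\g{Fi}_{23}$ or $\g{Fi}_{24}$, acting on its $3$-transpositions. Then $\I(G)$ is at most $16$, $20$ or $25$ respectively.
\end{lemma}
\begin{proof}
Number the three groups by $e=0,1,2$. The centralizer $L$ of a non-commuting pair of transpositions is $\g U_4(3).2^2$, $\Omega_7(3)$ or $\POm_8^+(3).\g S_3$. So $\ell(L)$ is at most $13$, $18$ or $23$, and $v_2(|L|)$ is $9$, $9$ or $13$. Let $s$ be maximal such that $\omega_1,\ldots,\omega_s$ commute. Then $G_{s+1}$ lies in a conjugate of $L$. If $s=2$ the containment is proper, since $|L|$ does not divide $|G_2|$. So $l\le2+\ell(L)$ when $s\le2$.

For $e=1$ and $s=3$, and for $e=2$ and $s=3,4$, the order of $G_s$ is respectively
$$2^{17}3^45,\qquad2^{18}3^6\cdot5\cdot7\cdot11,\qquad2^{18}3^45.$$
Since $|G_{s+1}|$ divides both $|G_s|$ and $|L|$, we get $l\le18$, $25$ and $23$.

Now let $s\ge3+e$, and put $w=v_3(|G_s|)$, so that $l\le s+1+v_2(|L|)+w$. The order of $G_{3+e}$ is $2^{15}3^2$, $2^{15}3^2$ or $2^{16}3^2$. Moreover $G_s$ contains a group of order $2^{10+e}$, generated by a maximal commuting set of transpositions. Hence $s+w$ is at most $10$, $10$ or $11$, less the amount saved in steps $4+e,\ldots,s$. This settles $e=1$ and $e=2$.

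For $e=0$ we need $s+w\le6$. The transpositions commuting with $\omega_1$ are the isotropic points for $\g U_6(2)$, and commuting means perpendicular. The points perpendicular to $\omega_2$ and $\omega_3$ are the three other points of their line, and $48$ more. The pointwise stabilizer of the line is transitive on these $48$, so the first step that uses one of them saves $4$. If none is used, then there are at most two further commuting steps, of indices $3$ and $2$. Either way $s+w\le6$.
\end{proof}

\begin{proposition}\label{sporadic}
If $T$ is sporadic, then $G$ is good unless $T=\HS$ and $n=100$.
\end{proposition}
\begin{proof}
By the lists of maximal subgroups \cite{Atlas,Wil}, inequality \eqref{test} holds except in the cases of Lemmas \ref{HS}--\ref{Fischer} and those below. The bounds in those lemmas give the result for the groups they cover.

In their natural actions $\g M_{11}$, $\g M_{12}$, $\g M_{22}$, $\g M_{23}$ and $\g M_{24}$ have $\I(G)=4,5,5,6,7$ \cite{Lee}. These groups are therefore good, as are $\g M_{11}$ in degree $12$ and $\g M_{22}.2$ in degree $22$. For $\g M_{22}.2$ in degree $77$, the two-point stabilizers have orders $720$ and $192$, so $\J(G)\le8$. For $\g M_{24}$ in degree $276$ or $759$, the points are vectors in an $11$-dimensional module, so $\J(G)\le10$.

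In the remaining cases Lemma \ref{lengths} gives the following upper bounds on $\ell(H)$, each less than $c\log n$.
\begin{center}\small
\begin{tabular}{c|cccccc}
$T$&$\g M_{23}$&$\g J_2$&$\HS$&$\g{He}$&$\g{Ru}$&$\g{Co}_2$\\
$n$&253&100&176&2058&4060&46575, 56925\\
$\ell(H)$&10&8&8&14&14&21\\\midrule
$T$&$\g{Co}_1$&$\g{Fi}_{22}$&$\g{Fi}_{22}$&$\g{Fi}_{23}$&$\mathbb B$\\
$n$&98280&14080&61776&137632&13571955000\\
$\ell(H)$&22&18&19&23&43
\end{tabular}
\end{center}
\end{proof}

\subsection{Socle of Lie type}

\begin{proposition}\label{Lie}
Let $T$ be of Lie type, and not an alternating group. If $G$ is not exceptional parabolic, then $G$ is good.
\end{proposition}
\begin{proof}
By Proposition \ref{subspace}, we may assume that $G$ is not permutation isomorphic to a subspace group. If $|H\cap T|^3<|T|$, then $|H|<n^c$ and \eqref{test} holds. The subgroups with $|H\cap T|^3\ge|T|$ are listed in \cite{AB}; see also \cite{YLLC}, and \cite{BHR} for small dimensions.

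Most of these also satisfy $|H|<n^c$. When they do not, we factorize $|H|$ for small $q$, and in general use $\pi(x)\le v_2(x)+\log_3x'$, where $x'$ is the odd part of $x$. This verifies \eqref{test}, for example, for the subgroups of type $\Sp_6$ in $\g L_6^\pm(q)$, of type $D_5T_1$ in $E_6^\pm(q)$, and of type $E_6T_1$ in $E_7(q)$, and for the Borel subgroups of ${}^2B_2(q)$, ${}^2G_2(q)$ and $G_2(3^f)$. The cases left are those in Table \ref{tab}, together with (a)--(d) below.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{llllcccl}\toprule
&&&&\multicolumn{3}{c}{Bound on $\J(G)$}&\\
$T$&Type of $H$&Points&Dim.&$q=2$&$q=3$&$q\ge4$&$n$ at least\\\midrule
$\g L_4^\pm(q)$&$\Sp_4(q)$&$1$-spaces&6&5&9&10&$q^2(q^3-1)/(2,q-1)$\\
$\g{PSp}_4(q)$, $q$ odd&$\Sp_2(q)^2$, $\Sp_2(q^2)$&$1$-spaces&5&--&7&8&$q^2(q^2-1)/2$\\
$\Omega_7(q)$, any $q$&$G_2(q)$&$1$-spaces&8&7&13&14&$q^3(q^4-1)/(2,q-1)$\\
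$G_2(q)$&$\g{SL}_3^\pm(q)$&$1$-spaces&7&--&11&12&$q^3(q^3-1)/2$\\
$G_2(q)$, $q$ odd&$P_1,P_2$&$1$-, $2$-spaces&7&--&11&16&$(q^6-1)/(q-1)$\\
$G_2(q)$, $q$ even&$P_1,P_2$&$1$-, $2$-spaces&6&--&--&13&$(q^6-1)/(q-1)$\\
${}^3D_4(q)$, $q\ge4$&parabolic&$1$-, $2$-spaces&8&--&--&20&$q^9$\\
$F_4(q)$&$B_4(q)$&vectors&27&$20^*$&26&26&$q^{16}$\\
$E_6^\pm(q)$&$F_4(q)$&$1$-spaces&27&$29^*$&53&53&$q^{26}/4$\\
$\Sp_4(q)$, $q$ even&Borel&$(1,2)$-flags&4&--&--&9&$(q+1)^2(q^2+1)$\\
$\POm_8^+(q)$&$P_2$&$2$-spaces&8&14&19&21&$(q^2+1)^2(q^6-1)/(q-1)$\\
$\POm_8^+(q)$, $q\ge4$&$P_{1,3,4}$&$(1,3)$-flags&8&--&--&26&$q^{11}$\\\bottomrule
\end{tabular}
\caption{Families for which \eqref{test} may fail. Add $\pi(f)$ to the entries for $q\ge4$.}\label{tab}
\end{table}

In each row of the table, $\Omega$ is a set of objects of the stated kind in a module of the stated dimension. When $p=2$ we identify $\Omega_7(q)$ with $\Sp_6(q)$. For $G_2(3)$ and $F_4(2^f)$, a graph automorphism lets us choose the class of $H$.

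The bounds come from Lemma \ref{basic}(iv) or Proposition \ref{typeA}, after adding the length of the group of field and graph automorphisms. There are two exceptions. For $q=3$ and orthogonal modules we use Lemma \ref{threelines}, or Lemma \ref{three} for $\POm_8^+(3)$. The starred entries are $\ell(H)$. Every bound in the table is less than $c\log n$.

(a) $(T,H\cap T,n)$ is one of
\begin{gather*}
(\g L_3(4),\g A_6,56),\quad(\g U_3(5),\g A_7,50),\quad(\g U_6(2),\g U_4(3).2,1408),\\
(\POm_8^+(3),\Omega_8^+(2),28431),\quad(G_2(4),\g J_2,416).
\end{gather*}
By Lemma \ref{lengths}, $\ell(H)$ is at most $7$, $7$, $13$, $18$ and $11$ respectively, which suffices.

(b) $T={}^2F_4(q)$ with $q\ge8$, and $H$ is parabolic. Then $n>q^{10}$, and every prime divisor of $q-1$ is at least $7$. By Lemma \ref{lengths}(ii),
$$\J(G)\le12f+2\pi(q-1)+1+\pi(f)<10cf.$$

(c) $T=\g U_4(3)$ and $n=162$. We may take $H=\g L_3(4).2^2$, with subdegrees $56$ and $105$, so $|G_2|$ is $1440$ or $768$. In the first case $\J(G)\le9$. In the second, $G_2$ contains a Sylow $2$-subgroup of $\g L_3(4)$. Its orbits on the remaining points have lengths divisible by $4$, so again $\J(G)\le9$.

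(d) $T={}^3D_4(2)$ and $n=819$. Here $\pi(|H|)\le16$, and we must save $3$. The subdegrees are $18$, $288$ and $512$, so we may assume that step $2$ has index $18$ and saves $2$. Then $G_2$ fixes a line of the generalized hexagon pointwise, and contains the unipotent radical of its stabilizer. The orbits of this radical on the other points have lengths divisible by $16$, so step $3$ saves enough.
\end{proof}

\subsection{Exceptional parabolic groups}

\begin{proposition}\label{exc}
If $G$ is almost simple and exceptional parabolic, then $\J(G)<2\log n$.
\end{proposition}
\begin{proof}
Let the ambient algebraic group have rank $r$ and $N$ positive roots, and let the parabolic subgroup have codimension $D$. Then $n>q^D$. A point stabilizer in the group of inner and diagonal automorphisms has order $q^NM$, where
$$M=\prod_{i=1}^r(q^{d_i}\mp1)\le q^{N-D+r},$$
and the $d_i$ are the degrees of the Levi factor. Field and graph automorphisms add at most $\pi(f)+1$ to any chain.

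If $p=2$, then Lemma \ref{lengths}(ii) gives
\begin{equation}\label{p2}
\J(G)\le f(N+r)+\pi(f),
\end{equation}
which suffices when $2D\ge N+r+1$. If $p$ is odd, then $\pi(|H|)\le(1.631N-D+r+1)\log q$, which suffices when $3D\ge1.631N+r+1$. Both conditions hold except in the following five cases. In each, $\Omega$ is the orbit of highest weight $1$-spaces in a minuscule or adjoint module.
\begin{center}
\begin{tabular}{c|ccccc}
$T$&$E_6(q)$&$E_7(q)$&$E_6^\pm(q)$&$E_7(q)$&$E_8(q)$\\
$D$&16&27&21&33&57\\
dimension&27&56&78&133&248\\
$t$&21&44&58&101&192
\end{tabular}
\end{center}
Here $t$ is the dimension less the number of $\alpha$-strings of weights of length two, for a root $\alpha$. A non-scalar semisimple element is non-trivial on some root, and every non-trivial unipotent class has root elements in its closure. So no non-scalar element has an eigenspace of dimension greater than $t$.

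The primes dividing $q-1$ contribute at most $\pi(e)+2\log q-1$ to $\pi(q^e\mp1)$, and at most $\pi(e)+1$ if $q=4$. Also $\sum_i\pi(d_i)\le2r$ in all five cases. Lemma \ref{lines} therefore gives
$$\J(G)\le t+r(2\log q+1)+\pi(f)+1.$$
This is less than $2D\log q$ for $q\ge5$, and for $q=3$ in the first two cases. For $q=4$ we get $\J(G)\le t+3r+2<4D$. For $q=3$ in the last three cases, $\pi(|H|)$ is at most $57$, $95$ and $163$, each less than $2D\log3$. For $q=2$, we have $\J(G)\le t<2D$ in the first two cases, and \eqref{p2} gives $\J(G)\le42$ in the third.

There remain $E_7(2)$ and $E_8(2)$ acting on long root elements. Put $\sigma=8$ or $12$ respectively. For a point $x$, the group $O_2(G_x)$ has orbits of length $2$ on the points collinear with $x$, and of length at least $2^\sigma$ on the points not collinear with $x$.

Let $s$ be maximal such that $\omega_1,\ldots,\omega_s$ are pairwise collinear. They form a basis of a singular subspace, whose stabilizer is a parabolic subgroup inducing $\GL_s(2)$ on it. So
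$$\ell(G_s)\le N+r-1-\ell(\GL_s(2))=N+r-\tfrac12s(s+1).$$
Choose $j\le s$ with $\omega_j$ not collinear with $\omega_{s+1}$. Then $O_2(G_{\omega_j})\cap G_s$ is normal in $G_s$, and has index at most $2^{s-1}$ in $O_2(G_{\omega_j})$. Hence $\ell(G_{s+1})\le\ell(G_s)-(\sigma-s+1)$, and
$$\J(G)\le s+\ell(G_{s+1})\le N+r-\sigma.$$
This is $62$ for $E_7(2)$, where $n>2^{33}$, and $116$ for $E_8(2)$, where $n>2^{58}$.
\end{proof}

Theorem \ref{ASthm} now follows from Lemma \ref{HS} and Propositions \ref{alt}, \ref{sporadic}, \ref{Lie} and \ref{exc}, by the classification of finite simple groups.

\section{Proof of Theorem \ref{main}}\label{final}

We use the O'Nan--Scott Theorem in the form given in \cite{Pra}. Recall that $c\log n=\frac92\log_{10}n$.

If $G$ has a regular normal subgroup, or is of simple diagonal type, then $\J(G)\le\log n$ by \cite[Propositions 3.1 and 4.1]{GLS}. So $G$ is good.

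Otherwise $G\le K\wr\g S_r$ in product action, where $r\ge1$ and $K$ is primitive of degree $s$, with $n=s^r$. Here $K$ is either of simple diagonal type, or almost simple and not large base. By Lemma \ref{product},
$$\frac{\J(G)}{\log n}\le\frac{\J(K)}{\log s}.$$
Part (i), the inequality in (ii), and the necessary condition for equality now follow from Theorem \ref{ASthm} and the previous paragraph. By Lemmas \ref{product} and \ref{HS}, the primitive group $\HS.2\wr\g S_r$ of degree $100^r$ has $\I(G)=9r+1$, which gives equality.

For (iii), Gill and Liebeck \cite[Corollary 3]{GL} prove that if $K$ is almost simple and primitive, with socle of Lie type of rank $u$ over $\F_{p^f}$, then $\I(K)\le177u^8+\pi(f)$. In the exceptional parabolic case $u\le8$ and $s>q^{15}$. So $K$, and hence $G$, is good for all sufficiently large $q$. \qed

\end{document}
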